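\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddc}{\mathrm{dd}^c}
\newcommand{\chz}{c_{\mathrm{HZ}}}
\newcommand{\cg}{c_{\mathrm{G}}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Symplectic capacities\\ of twisted disc cotangent bundles of flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the Hofer--Zehnder capacity and the Gromov width of the unit disc
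cotangent bundle of a flat Riemannian torus of any dimension, twisted by any
constant magnetic field. The first is the smaller of two numbers: twice the length
of the shortest closed geodesic tangent to the kernel of the field, and $\pi$
divided by the strength of the field. The second is the smaller of the first and
the volume bound. For weak fields, the formula for the Hofer--Zehnder capacity
extends to flat, reversible Finsler tori.
\end{abstract}

\section{Introduction}

Write $B(a)=\{z\in\C^n\mid\pi|z|^2<a\}$, and let $D(a)\subset\C$ be the open disc
of area $a$. A normalized symplectic capacity assigns a number in $[0,\infty]$ to
each symplectic manifold of dimension $2n$. It is required to be monotone under
symplectic embeddings, to be homogeneous of degree one in the symplectic form, and
to take the value $a$ on both $B(a)$ and $D(a)\times\C^{n-1}$, see \cite{HZ}. Two
capacities will concern us.
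\begin{description}
\item[Gromov width] $\cg(M,\omega)$ is the supremum of all $a$ for which $B(a)$
embeds symplectically in $(M,\omega)$.
\item[Hofer--Zehnder capacity] $\chz(M,\omega)$ is the supremum of $\max H$ over
all admissible $H$. A smooth function $H\geq0$ is admissible if it vanishes on a
non-empty open set, equals $\max H$ outside a compact set, and has no non-constant
periodic orbit of period at most one.
\end{description}
With $\vol(M,\omega)=\int_M\omega^n/n!$, one always has
\begin{equation}\label{obvious}
\cg\leq\chz\qquad\text{and}\qquad\cg\leq(n!\vol)^{1/n}.
\end{equation}

We study these invariants for the following manifolds.
\begin{itemize}
\item Let $F$ be a flat, reversible Finsler norm on $\T^n=\R^n/\Z^n$, that is, a
norm on $\R^n$ whose square is smooth with positive definite Hessian away from the
origin. Its unit disc cotangent bundle is $D^*_F\T^n=\T^n\times\{F^*<1\}$, where
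$F^*$ is the dual norm. We write $D^*_g\T^n$ if $F$ is the norm $|\cdot|$ of a flat
Riemannian metric $g$.
\item Let $\sigma$ be a constant two-form on $\T^n$, the magnetic field. It defines
the twisted symplectic form $\omega_\sigma=\dd p\wedge\dd q+\sigma$ on $T^*\T^n$.
\end{itemize}

For $\sigma=0$, Benedetti, Bimmermann and Zehmisch \cite{BBZ} proved that every
normalized capacity of $D^*_F\T^n$ is at most twice the systole. They obtained
equality for capacities $c\geq\chz$, and for all capacities when $F$ is Riemannian
or dominates a flat Riemannian norm with the same systole. Zhang and Zhu \cite{ZZ}
added further cases. According to the recent preprint \cite{OA1}, the product of a
symmetric convex body with its polar has Gromov width $4$. Together with the
argument of \cite{BBZ}, this gives equality in all remaining cases.

The extension to twisted bundles was proposed at the end of the introduction of
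\cite{BBZ}. On tori, Ginzburg and Kerman \cite[Theorem 3.1]{GK} showed that $\chz$
is finite, and Bimmermann \cite{Bim} computed it for constant fields on surfaces of
constant curvature, including $\T^2$. For $n=2$ and $\sigma\neq0$ the Riemannian
disc bundle is the product of a torus and a disc, and its ball embeddings are
familiar from ruled surfaces \cite{Bir,Sch}. We know of no earlier formula for the
Gromov width when $n\geq3$ and $\sigma\neq0$, nor for $\chz$ when $\sigma\neq0$ is
degenerate.

Our main theorem gives both capacities for all $n$, $g$ and $\sigma$. Set
\[
\sys_\sigma(F)=\inf\{F(v)\mid v\in\Z^n\cap\ker\sigma,\ v\neq0\},\qquad
\|\sigma\|=\max_{|u|=|v|=1}\sigma(u,v),
\]
with the conventions $\inf\emptyset=\infty$ and $\pi/0=\infty$. Let $\beta_n$ be
the volume of the Euclidean unit ball in $\R^n$.

\begin{theorem}\label{main}
For every flat Riemannian metric $g$ and every constant two-form $\sigma$ on
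$\T^n$,
\begin{align*}
\mathrm{(i)}&&\chz(D^*_g\T^n,\omega_\sigma)
&=\min\Big\{2\sys_\sigma(g),\ \frac{\pi}{\|\sigma\|}\Big\},\\
\mathrm{(ii)}&&\cg(D^*_g\T^n,\omega_\sigma)
&=\min\Big\{2\sys_\sigma(g),\ \frac{\pi}{\|\sigma\|},\
\big(n!\,\beta_n\vol_g(\T^n)\big)^{1/n}\Big\}.
\end{align*}
\end{theorem}

The last entry in (ii) is the volume bound. So (ii), which takes most of the work,
says that \eqref{obvious} lists all obstructions to embedding a ball. Part (i) has
a Finsler version.

\begin{theorem}\label{finsler}
Let $F$ be a flat, reversible Finsler norm on $\T^n$. Define $\|\cdot\|$ using a
flat Riemannian metric $g$ for which $v\mapsto F(v)^2-g(v,v)$ is convex; any
sufficiently small $g$ will do. Then, for every constant two-form $\sigma$,
\[
\min\Big\{2\sys_\sigma(F),\ \frac{\pi}{\|\sigma\|}\Big\}
\leq\chz(D^*_F\T^n,\omega_\sigma)\leq2\sys_\sigma(F).
\]
In particular, $\chz=2\sys_\sigma(F)$ whenever $2\|\sigma\|\sys_\sigma(F)\leq\pi$.
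\end{theorem}

\begin{Remark}
For $\sigma=0$ we recover the values found in \cite{BBZ}. For $\sigma\neq0$ the
normalized capacities cannot all agree: $\omega_\sigma$ is not exact, so the
cylindrical capacity is infinite. If $n\geq2$, almost every $\sigma$ has
$\sys_\sigma=\infty$. For such $\sigma$ and all small $t>0$, a single ball fills an
arbitrarily large fraction of $(D^*_g\T^n,\omega_{t\sigma})$, while $\chz$ tends to
infinity as $t\to0$.
\end{Remark}

\begin{Remark}
On the standard three-torus, let $\sigma=\det(\mathbf B,\cdot,\cdot)$ with
$0<|\mathbf B|\leq1$. The Gromov width is $2$ if $\mathbf B$ is parallel to an edge
of the unit cube, $2\sqrt2$ if it is parallel to a face diagonal, and
$(8\pi)^{1/3}$ for every other direction.
\end{Remark}

Several ideas in the proofs come from earlier work. Part (i) combines a splitting
of the kind used in \cite{GK} with the argument of \cite{BBZ}. For (ii), we first
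fill a reduced space by a convex toric domain, following the Okounkov body
constructions of Kaveh \cite{Kav} and Witt Nystr\"om \cite{WN}. The new input
there is the plurisubharmonic function of Lemma \ref{psh}, which produces the sharp
constant. We then embed a ball in the product of this domain with a torus. If
$\sigma$ has rank at least four, we adapt to a toric bundle the method of
McDuff--Polterovich \cite{MP}, Latschev--McDuff--Schlenk \cite{LMS} and
Entov--Verbitsky \cite{EV}. If $\sigma$ has rank two, we obtain a monodromy map
from a fixed point of iterated rearrangements. That device is not ours: to the best
of our recollection it comes from the work on ball packings \cite{OA2}. We prove
the version we need, which rests on the inequality of Lemma \ref{mean}. No
statement from \cite{OA1} or \cite{OA2} is used in the proofs.

We leave open the Gromov width for non-Riemannian $F$ and $\sigma\neq0$, as well as
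the case of non-constant fields.

\section{Proof of Theorem \ref{main}(i) and Theorem \ref{finsler}}

All embeddings are symplectic, and an embedding of a compact set means one of a
neighbourhood. Let $F$ and $g$ be as in Theorem \ref{finsler}; this includes the
Riemannian case $F=|\cdot|$. Put
\[
N=\ker\sigma,\qquad W=N^\perp,\qquad d=\dim N,\qquad 2m=\dim W.
\]
The map $w\mapsto\sigma w:=\sigma(w,\cdot)$ identifies $W$ with the annihilator of
$N$. By the normal form of skew-symmetric matrices, there are linear coordinates
$\zeta\in\C^m$ on $W$ in which $-\sigma$ is the standard form $\omega_0$ and
\[
|\sigma w|^2=\sum_{j=1}^mb_j|\zeta_j|^2,\qquad\|\sigma\|=b_1\geq\dots\geq b_m>0.
\]
If $z$ is a map into $\R^n$ or $\T^n$, we write $\sigma_z=z^*\sigma$.

\begin{lemma}\label{split}
Let $\pr\colon\R^n\to N$ be any linear projection, and let
$\varsigma\colon N^*\to(\R^n)^*$ be smooth with $\varsigma(x)|_N=x$. There is a
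symplectomorphism
\[
\big(\T^n\times N^*\times W,\ \sigma_y+\dd x\wedge\dd(\pr y)-\sigma_w\big)
\longrightarrow(T^*\T^n,\omega_\sigma),\qquad(y,x,w)\mapsto(q,p),
\]
with $p=\varsigma(x)+\sigma w$.
\end{lemma}

\begin{proof}
Use $(q,x,w)$ as coordinates on $T^*\T^n$. Write
$\varsigma(x)=x\circ\pr+\sigma w_0(x)$ with $w_0(x)\in W$, and set $v=w+w_0(x)$.
Then $p=x\circ\pr+\sigma v$, and bilinearity gives
\[
\omega_\sigma=\dd x\wedge\dd(\pr q)+\sigma_{q+v}-\sigma_v.
\]
The difference $\sigma_v-\sigma_w$ is the differential of the one-form
$\sigma(w+\frac12w_0,\dd w_0)$. As $w_0$ depends only on $x$, this one-form equals
$\langle\dd x,\nu\rangle$ for a smooth map $\nu(x,w)\in N$. Hence
$\sigma_v=\sigma_w-\dd x\wedge\dd\nu$. Now put $y=q+v-\pr v+\nu$. Then
$\sigma_y=\sigma_{q+v}$ and $\dd(\pr y)=\dd(\pr q)+\dd\nu$, as required.
\end{proof}

The subspace $N$ may be irrational. We handle this through the choice of $\pr$.

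\begin{lemma}\label{kron}
Let $0<s<\sys_\sigma(F)$. There is a projection $\pr\colon\R^n\to N$ whose kernel
is spanned by integer vectors, such that $\Gamma=\pr(\Z^n)$ is a lattice in $N$ and
$F>s$ on $\Gamma\setminus\{0\}$.
\end{lemma}

\begin{proof}
By adding long vectors, extend $\Z^n\cap N$ to a lattice $\Gamma_0\subset N$ with
$F>s$ on $\Gamma_0\setminus\{0\}$. By Kronecker's theorem, the restrictions to $N$
of integer covectors are dense in $\{x\in N^*\mid x(\Z^n\cap N)\subset\Z\}$. So a
basis of the dual lattice of $\Gamma_0$ can be approximated by restrictions of
integer covectors $p_1,\dots,p_d$. If the approximation is good enough, then
$\Gamma_1=\{v\in N\mid p_i(v)\in\Z\text{ for all }i\}$ is a lattice with $F>s$ on
$\Gamma_1\setminus\{0\}$. Let $\pr$ be the projection along $\bigcap_i\ker p_i$.
Then $\pr(\Z^n)$ spans $N$ and lies in $\Gamma_1$.
\end{proof}

Fix such $s$ and $\pr$, and let $F_N^*$ be the norm dual to $F|_N$. The inequality
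\begin{equation}\label{model}
F_N^*(x)^2+\sum_{j=1}^mb_j|\zeta_j|^2<1
\end{equation}
defines two domains
\[
\widehat M\subset\T^n\times N^*\times\C^m,\qquad
M\subset(N/\Gamma)\times N^*\times\C^m=T^*(N/\Gamma)\times\C^m.
\]
The first carries the form of Lemma \ref{split} and the second the standard form.
In the Riemannian case, let $\varsigma(x)$ be the extension of $x$ that vanishes on
$W$. Then Lemma \ref{split} gives
\begin{equation}\label{iso}
\widehat M\cong(D^*_g\T^n,\omega_\sigma).
\end{equation}

In the Finsler case, every compact subset of $\widehat M$ embeds in
$(D^*_F\T^n,\omega_\sigma)$. To see this, let $\varsigma_0(x)$ be the extension of
$x$ with least $F^*$-norm. It is unique and continuous in $x$, and its norm is
$F_N^*(x)$. Convexity of $F^2-g$ means, by Legendre duality, that $\frac12(F^*)^2$
has a $1$-Lipschitz differential. At $\varsigma_0(x)$ this differential vanishes on
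the annihilator of $N$. Therefore
\[
F^*(\varsigma_0(x)+\sigma w)^2\leq F_N^*(x)^2+|\sigma w|^2,
\]
and it suffices to apply Lemma \ref{split} to a smooth approximation $\varsigma$ of
$\varsigma_0$.

Finally, $A=\ker\pr/(\Z^n\cap\ker\pr)$ is a torus of dimension $2m$ on which
$\sigma$ is symplectic. Let $\widetilde M\subset N\times N^*\times\C^m$ be the
preimage of $M$. Then $\widehat M$ is the quotient of the symplectic product
$A\times\widetilde M$ by $\Gamma$, which acts by translations on both factors. This
has three consequences.
\begin{enumerate}
\item[(a)] An admissible function on $M$ pulls back to an admissible function on
$\widehat M$.
\item[(b)] If a simply connected domain $X$ embeds in $M$, then $A\times X$ embeds
in $\widehat M$.
\item[(c)] $\vol\widehat M=\vol A\cdot\vol M$.
\end{enumerate}

\subsection{Upper bound}

If $Q$ is a closed symplectic manifold with $\pi_2(Q)=0$, then
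$\chz(D(a)\times Q)\leq a$ by \cite{FHV,HV}. The same bound holds if $Q$ is a
bounded open subset of $\T^k\times\R^l$ with a constant symplectic form, because
such a set embeds in a closed torus.

Suppose that $\sys_\sigma(F)$ is finite and attained at $v$. The vector $v$ is
primitive, so we may choose integer coordinates in which $v=e_1$. Then $\sigma$
does not involve $\dd q_1$, and $(T^*\T^n,\omega_\sigma)$ is the product of $T^*\T$
and a twisted $T^*\T^{n-1}$. On $D^*_F\T^n$ we have $|p_1|<F(v)$. The annulus
$\T\times(-F(v),F(v))$ embeds in $D(2F(v))$, so $\chz\leq2\sys_\sigma(F)$.

If $\sigma\neq0$, then \eqref{model} shows that $\widehat M$ lies in the product of
$\{\zeta_1\in D(\pi/b_1)\}$ with a bounded subset of
$\T^n\times N^*\times\C^{m-1}$. In the Riemannian case, \eqref{iso} now gives
$\chz\leq\pi/\|\sigma\|$.

\subsection{Lower bound}

Let $0<a<\min\{2s,\pi/\|\sigma\|\}$. By (a), and since $s<\sys_\sigma(F)$ is
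arbitrary, it suffices to show that $\chz(M)\geq a$.

Let $K\subset N$ and $K^*\subset N^*$ be the open unit balls of $F|_N$ and $F_N^*$.
The set $\frac s2K\times K^*$ projects injectively to $T^*(N/\Gamma)$. Its
Hofer--Zehnder capacity is $2s$, because $\chz(K\times K^*)=4$
\cite[Theorem 1.7]{AKO}. Choose inside it a smooth, strictly convex body $C$ around
the origin with $a_1:=\chz(C)>a$. Let $E$ be $a_1$ times the square of the gauge
function of $C$. Then $F_N^*(x)^2\leq E/a_1$. Since $a_1$ is the least action of a
closed characteristic on $\partial C$ \cite[Section 3.5]{HZ}, the non-constant
periodic orbits of $E$ have period at least one.

For small $\varepsilon>0$ choose smooth non-decreasing functions $\chi_0,\chi_1$ on
$[0,\infty)$ that vanish near $0$ and satisfy
\[
\chi_0'\leq1,\quad\min\{t-\varepsilon,a\}\leq\chi_0(t)\leq a,\qquad
\chi_1'<1,\quad\chi_1=a-3\varepsilon\ \text{ on }[a-2\varepsilon,\infty).
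\]
Extend $H_0=\chi_0\circ E$ from $C$ to $T^*(N/\Gamma)$ by the constant $a$; if
$d=0$, put $H_0=0$. Define
\[
H=\chi_1\big(H_0+\pi|\zeta|^2\big).
\]
The set $\{H_0+\pi|\zeta|^2\leq a-2\varepsilon\}$ is compact. On it
$E\leq H_0+\varepsilon$, so the left-hand side of \eqref{model} is at most
$(E+\pi|\zeta|^2)/a<1$. Thus $H=a-3\varepsilon$ outside a compact subset of $M$.
Each orbit of $H$ is an orbit of the product of the flows of $H_0$ and
$\pi|\zeta|^2$, slowed down by a constant factor $\chi_1'<1$. Hence $H$ is
admissible, and $\chz(M)\geq a-3\varepsilon$. This proves Theorem \ref{main}(i) and
Theorem \ref{finsler}.\qed

\section{Proof of Theorem \ref{main}(ii)}

From now on $F=|\cdot|$ is Riemannian.

\subsection{Upper bound}

Since $\omega_\sigma^n$ does not depend on $\sigma$, the disc bundle has volume
$\beta_n\vol_g(\T^n)$. The upper bound follows from \eqref{obvious} and part (i).

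\subsection{Lower bound}

Call a compact convex polytope $\Delta\subset\R^r_{\geq0}$ with non-empty interior
a \emph{corner} if $x\in\Delta$ and $0\leq x'\leq x$ coordinatewise imply
$x'\in\Delta$. An example is the simplex $S=\conv\{0,e_1,\dots,e_r\}$. Put
\[
\mu(z)=(\pi|z_1|^2,\dots,\pi|z_r|^2),\qquad X_\Delta=\mu^{-1}(\Delta)\subset\C^r.
\]
The set $X_\Delta$ is convex, its volume is the Lebesgue measure $|\Delta|$, and
$X_{aS}$ is the closed ball of capacity $a$. We will prove two propositions.

\begin{proposition}\label{fill}
Let $r=d+m$, $a'<\min\{2s,\pi/\|\sigma\|\}$ and $V<\vol M$. There is a corner
$\Delta\subset\R^r$ with $a'S\subset\Delta$ and $|\Delta|>V$ such that $X_\Delta$
embeds in $M$.
\end{proposition}

\begin{proposition}\label{product}
Let $A$ be a torus of dimension $2m\geq2$ with a constant symplectic form $\sigma$.
Let $\Delta\subset\R^r$, $r\geq1$, be a corner containing $a'S$, and put $n=m+r$.
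If
\[
0<a<a'\qquad\text{and}\qquad a^n/n!<\vol A\cdot|\Delta|,
\]
then $B(a)\subset\C^n$ embeds in $A\times X_\Delta$.
\end{proposition}

These imply the lower bound. Indeed, let $a$ be less than the minimum in (ii).
Choose $s$ and $a'$ with $a<a'<\min\{2s,\pi/\|\sigma\|\}$. By \eqref{iso} and (c),
the number $V=a^n/(n!\vol A)$ is less than $\vol M$. Proposition \ref{fill} and (b)
embed $A\times X_\Delta$ in the disc bundle. This product contains a copy of
$B(a)$: by inclusion if $m=0$, and by Proposition \ref{product} if $m\geq1$.

The proofs use four standard facts. We write
$\ddc=\frac{i}{2\pi}\partial\bar\partial$, and $h_Q$ denotes the support function
of a bounded set $Q\subset\R^r$. On $G=\C^r/2\pi i\Z^r\cong(\C^*)^r$ we use the
coordinate $u=\xi+i\eta$.
\begin{enumerate}
\item[(F1)] For each $\varepsilon>0$, any closed disc around $0\in\C$ has an
embedding $w\mapsto(\theta,t)$ in $((0,1)\times\R,\dd t\wedge\dd\theta)$ with
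$0<t<\pi|w|^2+\varepsilon$, see \cite{Tra} and \cite[Section 3.1]{Sch}. Taking
products, $X_{\lambda\Delta}$ embeds in $\T^r\times\inte\Delta$ for every corner
$\Delta$ and $0<\lambda<1$.
\item[(F2)] If $\Psi(\xi)$ has positive definite Hessian, then
$(\theta,x)=(\eta/2\pi,\frac12\nabla\Psi)$ embeds $(G,\ddc\Psi)$ in
$(\T^r\times\R^r,\dd x\wedge\dd\theta)$. If $\mathcal V$ is a finite set that
affinely spans $\R^r$, this applies to
\[
\Psi_{\mathcal V}=\log\sum_{p\in\mathcal V}e^{2p\cdot\xi}=2h_{\mathcal V}+O(1),
\]
and the image is $\T^r\times\inte\conv\mathcal V$.
\item[(F3)] If a compact convex set embeds in $(Y,\omega)$, and closed two-forms
$\omega_i$ converge smoothly to $\omega$ near its image, then it embeds in
$(Y,\omega_i)$ for large $i$. This is Moser's argument.
\item[(F4)] Let $\tau$ be a closed two-form on a complex manifold $Y$. Let
$\psi,\Psi$ be smooth functions such that $\tau+\ddc\psi$ and $\tau+\ddc\Psi$ tame
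the complex structure, and $\Psi-\psi\to+\infty$ at infinity. Then every compact
subset of $(Y,\tau+\ddc\psi)$ embeds in $(Y,\tau+\ddc\Psi)$.
\end{enumerate}
For (F4), let $\psi'$ be a regularized maximum of $\psi$ and $\Psi-C$. Pointwise,
$\ddc\psi'$ dominates a convex combination of $\ddc\psi$ and $\ddc\Psi$, so
$\tau+\ddc\psi'$ is taming. For large $C$, we have $\psi'=\psi$ near the given
compact set and $\psi'=\Psi-C$ outside another compact set. Moser's argument
applies, with compact support, to the segment from $\tau+\ddc\psi'$ to
$\tau+\ddc\Psi$.

\subsection{Proof of Proposition \ref{fill}}

\begin{lemma}\label{psh}
On the complexification $\{\xi+i\eta\}$ of a Euclidean space, the function
\[
\log\big(\sinh^2|\xi|+\sin^2\min\{|\eta|,\pi/2\}\big)
\]
is plurisubharmonic.
\end{lemma}

\begin{proof}
The function tends to $-\infty$ at the origin and is locally $C^{1,1}$ elsewhere.
So it suffices to check the sign of its Levi form almost everywhere. For
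$|\eta|>\pi/2$ it is the convex function $2\log\cosh|\xi|$. Now let $R=2|\xi|>0$
and $T=2|\eta|\in(0,\pi)$, and set $e=\xi/|\xi|$, $e'=\eta/|\eta|$. The function is
$\log\tau$ with $\tau=\frac12(\cosh R-\cos T)$. We have
$2\partial\tau=e\sinh R-ie'\sin T$. Four times the complex Hessian of $\tau$ is the
real matrix
\[
\mathsf A=\kappa I+\kappa_+\,e\otimes e-\kappa_-\,e'\otimes e',
\]
where the three numbers
\[
\kappa=\frac{2\sinh R}R+\frac{2\sin T}T,\quad
\kappa_+=2\cosh R-\frac{2\sinh R}R,\quad
\kappa_-=\frac{2\sin T}T-2\cos T
\]
are positive. As $\kappa>\kappa_-$, the matrix $\mathsf A$ is positive definite.
Hence the Levi form of $\log\tau$ is non-negative if and only if
\[
\sinh^2R\,\langle\mathsf A^{-1}e,e\rangle
+\sin^2T\,\langle\mathsf A^{-1}e',e'\rangle\leq\tau.
\]
Put $\nu=1-\langle e,e'\rangle^2$. Inverting $\mathsf A$ on the span of $e$ and
$e'$ turns this into
\[
(\kappa-\kappa_-\nu)\sinh^2R+(\kappa+\kappa_+\nu)\sin^2T
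\leq\tau\big(\kappa(\kappa+\kappa_+-\kappa_-)-\kappa_+\kappa_-\nu\big).
\]
The terms without $\nu$ cancel, since
$\tau(\kappa+\kappa_+-\kappa_-)=\cosh^2R-\cos^2T$. What remains follows from
\[
\frac{\sin^2T}{\kappa_-}-\frac{\cos T}2\ \leq\ 1\ \leq\
\frac{\sinh^2R}{\kappa_+}-\frac{\cosh R}2.
\]
These two inequalities say, respectively, that
\[
(2+\cos T)\sin T-T(1+2\cos T)\quad\text{and}\quad
(2+\cosh R)\sinh R-R(1+2\cosh R)
\]
are non-negative. Both expressions vanish at zero, and their derivatives are
$2(T-\sin T)\sin T\geq0$ and $2(\sinh R-R)\sinh R\geq0$.
\end{proof}

Choose a basis of $\Gamma$ to identify $(N,\Gamma)$ with $(\R^d,\Z^d)$. We keep the
norms on $N$ and $N^*$ induced by $g$. Action-angle coordinates on $\C^m$ identify
a subset of $M$ of full measure with $\T^r\times\Omega$, where $\Omega$ is the
convex set
\[
\Omega=\Big\{(x,t)\in N^*\times\R^m_{>0}\ \Big|\
|x|^2+\frac1\pi\sum_jb_jt_j<1\Big\}.
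\]
Fix $a_1$ with $a'<a_1<\min\{2s,\pi/\|\sigma\|\}$.

\subsubsection*{Step 1: exponential sums with prescribed jets}

Let $u'=\xi'+i\eta'$ denote the first $d$ coordinates on $G$. Define
\begin{align*}
U_0&=a_1\log\Big(\sinh^2\frac{|\xi'|}{a_1}
+\sin^2\min\Big\{\frac{\operatorname{dist}(\eta',2\pi\Gamma)}{a_1},
\frac\pi2\Big\}\Big),\\
U_j&=a_1\log|e^{u_{d+j}}-1|^2\qquad(1\leq j\leq m),
\end{align*}
and $U=\max_jU_j$, omitting $U_0$ if $d=0$. Since $a_1<2s$, the closed balls of
radius $\pi a_1/2$ around the points of $2\pi\Gamma$ are disjoint. By Lemma
\ref{psh}, $U$ is therefore plurisubharmonic on $G$. It is locally bounded away
from $0$, and $U=a_1\log|u|^2+O(1)$ near $0$. Moreover,
\begin{equation}\label{growth}
U\leq2h_\Omega(\xi)+\mathrm{const},
\end{equation}
because $U_0\leq2|\xi'|$, and $\overline\Omega$ contains the unit ball of $N^*$ and
the points $a_1e_{d+j}$.

For a large integer $k$, put
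\[
\mathcal A=(k\overline\Omega+S)\cap\Z^r,\qquad
\mathcal E=\operatorname{span}_\C\{e^{\alpha\cdot u}\mid\alpha\in\mathcal A\}.
\]
We claim that for each multi-index $\beta$ with $|\beta|\leq ka_1-r$, some element
of $\mathcal E$ equals $u^\beta+O(|u|^{|\beta|+1})$ near $0$.

We use H\"ormander's theorem in the following form \cite[Chapter 5]{Dem}. On a
Stein manifold of dimension $r$, let $\varphi$ be a plurisubharmonic function with
$\ddc\varphi$ bounded below by a K\"ahler form. Then every $\bar\partial$-closed
$(r,1)$-form in $L^2(e^{-\varphi})$ has a $\bar\partial$-primitive in
$L^2(e^{-\varphi})$. Apply this on $G$ with
$\varphi=kU+\Psi_{\{0,e_1,\dots,e_r\}}$, trivializing the canonical bundle by
$\dd u_1\wedge\dots\wedge\dd u_r$. Let $\chi$ be a cut-off function with small
support that equals $1$ near $0$. We obtain a function $v$ with
\[
\bar\partial v=\bar\partial(\chi u^\beta),\qquad
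\int_G|v|^2e^{-\varphi}\,\dd\xi\,\dd\eta<\infty.
\]
Near $0$ the function $v$ is holomorphic, and integrability forces it to vanish to
order greater than $ka_1-r$. So the holomorphic function $\chi u^\beta-v$ has the
required expansion. By \eqref{growth}, it is square integrable against
$e^{-2kh_\Omega-2h_S}$. Parseval's identity in $\eta$ then shows that all exponents
in its Laurent series lie in $k\overline\Omega+S$. This proves the claim.

\subsubsection*{Step 2: the corner}

Order multi-indices first by degree and then lexicographically. Let $\mathcal B$ be
the set of exponents of the lowest Taylor monomials at $0$ of the non-zero elements
of $\mathcal E$. By elimination, $\mathcal E$ has a basis
$(f_\beta)_{\beta\in\mathcal B}$ in which $f_\beta$ has lowest term $u^\beta$. Thus
$\#\mathcal B=\#\mathcal A=k^r|\Omega|+o(k^r)$.

Since $\mathcal E$ is invariant under $\partial/\partial u_j$, the conditions
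$\beta\in\mathcal B$ and $\beta_j\geq1$ imply $\beta-e_j\in\mathcal B$. Hence
$\Delta_k=\frac1k\conv\mathcal B$ is a corner. By Step 1 it contains
$(a_1-\frac{r+1}k)S$.

The functions $f_\beta$ with $\beta_j=0$ remain linearly independent on
$\{u_j=0\}$. Their number is therefore at most the cardinality of the projection of
$\mathcal A$ along $e_j$, which is $O(k^{r-1})$. If no entry of
$\beta\in\mathcal B$ vanishes, the cube $\beta-[0,1]^r$ lies in $\conv\mathcal B$.
These cubes have disjoint interiors, so
\[
\liminf_{k\to\infty}|\Delta_k|\geq|\Omega|=\vol M.
\]

\subsubsection*{Step 3: the embedding}

Fix $0<\lambda<1$ and a large $k$. Put $w_j=1+\varepsilon^j$. For small
$\varepsilon>0$ we have $w\cdot\beta'>w\cdot\beta$ whenever $\beta\in\mathcal B$
and $\beta'$ is any multi-index that comes later in the order. Therefore
\[
t^{-w\cdot\beta}f_\beta(t^{w_1}u_1,\dots,t^{w_r}u_r)\longrightarrow u^\beta
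\qquad(t\to0)
\]
locally uniformly on $\C^r$. Consider on $G$ the function
\[
\psi_t=\frac1k\log\sum_{\beta\in\mathcal B}|t^{-w\cdot\beta}f_\beta|^2.
\]
The space $\mathcal E$ realizes all one-jets at $0$ and is translation invariant,
so $\psi_t$ is smooth and strictly plurisubharmonic. Comparing two bases of
$\mathcal E$, we get $\psi_t=\frac2kh_{\mathcal A}+O(1)$ for fixed $t$.

The maps $u\mapsto(t^{w_j}u_j)_j$ from $\C^r$ to $G$ are injective on any given
bounded set when $t$ is small. They pull $\ddc\psi_t$ back to forms that converge
smoothly on compact sets to $\frac1k\ddc\log\sum_{\mathcal B}|u^\beta|^2$. By (F2),
$(\C^*)^r$ with this limit form is symplectomorphic to $\T^r\times\inte\Delta_k$.
By (F1) and (F3), $X_{\lambda\Delta_k}$ embeds in $(G,\ddc\psi_t)$ for small $t$.

If $k$ is large enough, there is a polytope that contains
$\overline\Omega+\frac1kS$ in its interior and lies in a translate of
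$\lambda^{-1}\Omega$. Let $\mathcal V$ be its vertex set. Then
$\Psi_{\mathcal V}-\psi_t\to+\infty$ at infinity. By (F4) and (F2),
$X_{\lambda\Delta_k}$ embeds in $\T^r\times\lambda^{-1}\Omega$. After rescaling,
$X_{\lambda^2\Delta_k}$ embeds in $\T^r\times\Omega\subset M$. For $\lambda$ close
to $1$ and $k$ large, $\Delta=\lambda^2\Delta_k$ has the required properties.\qed

\subsection{Proof of Proposition \ref{product}}

\subsubsection*{Case 1: $m\geq2$}

Choose a rational $a_1\in(a,a')$ with $a_1^n/n!<\vol A\cdot|\Delta|$. Rational
Delzant polytopes are dense among convex bodies. So there is one,
$\Pi\subset\inte\Delta$, that contains $p+a_1S$ for a rational vector $p$ and
satisfies $a_1^n/n!<\vol A\cdot|\Pi|$. Let $(P,\omega_P)$ be the toric K\"ahler
manifold of $\Pi$. On its open orbit $G$ we have $\omega_P=\ddc\Psi_0(\xi)$, where
$\frac12\nabla\Psi_0$ has image $\inte\Pi$.

Write $z_j=e^{u_j}$, and let $\mathbf 1\in G$ be the identity. For sufficiently
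divisible $k$, the functions $z^{kp}(z_j-1)^{ka_1}$ are sections of the line bundle
of $k\Pi$. On any irreducible curve $Z$ through $\mathbf 1$, one of them is not
identically zero. Hence $\int_Z\omega_P\geq a_1\operatorname{mult}_{\mathbf 1}Z$,
so the Seshadri constant at $\mathbf 1$ is at least $a_1$. By
\cite[Proposition 5.1.9]{Laz}, this implies
\begin{equation}\label{sesh}
\int_Z\omega_P^l\geq a_1^l\operatorname{mult}_{\mathbf 1}Z
\end{equation}
for every irreducible subvariety $Z\subset P$ of dimension $l>0$.

Write $A=\R^{2m}/\Lambda$. Since $m\geq2$, every linear complex structure on $A$ is
a limit of linear ones for which all proper analytic subsets of $A$ are finite
\cite{EV}. Choose such a structure close to one that is compatible with $\sigma$.
Then the $(1,1)$-part $\sigma^{1,1}$ is K\"ahler, and
$a_1^n/n!<\vol(A,\sigma^{1,1})|\Pi|$. Choose a linear map
$\ell\colon\R^{2m}\to\R^r$ such that $\ell(\Lambda)$ is dense in $\T^r$. Let
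$\Lambda$ act on $P$ through $\ell$ and the torus action, and put
\[
Y=(\R^{2m}\times P)/\Lambda,\qquad Y^\circ=(\R^{2m}\times G)/\Lambda,\qquad
y_0=[0,\mathbf 1].
\]
Then $\varpi\colon Y\to A$ is a holomorphic bundle with fibre $P$. The form
$\omega=\sigma^{1,1}+\omega_P$ is K\"ahler, with $\int_Y\omega^n>a_1^n$. The form
$\tau=\sigma+\omega_P$ differs from $\omega$ by a closed form of type
$(2,0)+(0,2)$, and adding such a form does not affect taming.

\begin{lemma}\label{subvar}
Every irreducible analytic subset $Z\subsetneq Y$ through $y_0$ lies in a fibre of
$\varpi$.
\end{lemma}

\begin{proof}
An equivariant very ample line bundle on $P$ induces a relatively ample line bundle
$\mathcal L$ on $Y$. The monomials $z^\alpha$ give a splitting
$\varpi_*\mathcal L^k=\bigoplus_\alpha L_\alpha$ into flat unitary line bundles.
Their characters are distinct, because $\ell(\Lambda)$ is dense. So the $L_\alpha$
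are pairwise non-isomorphic as holomorphic line bundles.

Let $\mathcal I_Z\neq0$ be the ideal sheaf of $Z$. By the relative Serre theorem of
Grauert and Remmert \cite[Chapter IV]{BS}, the coherent sheaf
$\mathcal S=\varpi_*(\mathcal I_Z\otimes\mathcal L^k)$ generates
$\mathcal I_Z\otimes\mathcal L^k$ for large $k$. In particular, $\mathcal S\neq0$.
Choose a minimal set $I$ of exponents with
\[
\mathcal S_I:=\mathcal S\cap\bigoplus_{\alpha\in I}L_\alpha\neq0.
\]
By minimality, each projection $\mathcal S_I\to L_\alpha$ with $\alpha\in I$ is
injective. Its cokernel is supported on a proper analytic subset of $A$, which is
finite. Thus the $L_\alpha$ with $\alpha\in I$ are isomorphic off a finite set, and
hence everywhere by Hartogs' theorem. It follows that $I$ has a single element
$\alpha$, and that the monomial $z^\alpha$ vanishes on $Z$ outside finitely many
fibres. Monomials have no zeros in $Y^\circ$, so $Z\cap Y^\circ$ lies in finitely
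many fibres. This set is dense in the irreducible set $Z$, and the lemma follows.
\end{proof}

Let $\widetilde Y$ be the blow-up of $Y$ at $y_0$, with exceptional divisor $E$, and
consider the classes $\gamma_t=[\omega]-t[E]$ for $0<t<a_1$. They have positive
degree on all subvarieties of $E$. On the strict transform of an irreducible
$Z\subset Y$ of dimension $l>0$, the degree of $\gamma_t$ is
\[
\int_Z\omega^l-t^l\operatorname{mult}_{y_0}Z.
\]
This is positive if $y_0\notin Z$ or $Z=Y$. In all other cases it is positive by
Lemma \ref{subvar} and \eqref{sesh}. The theorem of Demailly and P\u aun \cite{DP}
states that the K\"ahler cone of a compact K\"ahler manifold is a connected
component of the set of real $(1,1)$-classes with positive degree on all irreducible
analytic subsets. As $\gamma_t$ is K\"ahler for small $t$, it is K\"ahler for all
$t\in(0,a_1)$.

Fix $a<a_3<a_2<a_1$. Apply the $\partial\bar\partial$-lemma and the
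Poincar\'e--Lelong formula to a K\"ahler form in $\gamma_{a_2}$. This gives a
smooth function $\varphi$ on $Y\setminus\{y_0\}$ with
\[
\omega+\ddc\varphi>0,\qquad\varphi=a_2\log|v|^2+O(1).
\]
Here $v$ is a holomorphic coordinate on a ball $\{|v|<2\}\subset Y^\circ$ centred
at $y_0$. Write $\omega=\ddc\kappa$ on this ball, and put
\[
\varphi_\delta=a_3\log(\delta^2+|v|^2)-\kappa-C,\qquad0<\delta\leq1.
\]
Choose $C$, independently of $\delta$, so that $\varphi_\delta<\varphi-1$ near
$|v|=1$. Let $\psi_\delta$ be the regularized maximum of $\varphi$ and
$\varphi_\delta$ on $|v|\leq1$, extended by $\varphi$. It is smooth on $Y$, and
$\tau+\ddc\psi_\delta$ is taming.

Since $a_3<a_2$, for every $R$ we have $\psi_\delta=\varphi_\delta$ on
$|v|\leq R\delta$ once $\delta$ is small. In the coordinate $v'=v/\delta$, the form
$\tau+\ddc\psi_\delta$ therefore converges smoothly on compact sets to
$a_3\ddc\log(1+|v'|^2)$, the contribution of $\tau-\omega$ being $O(\delta^2)$. With
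this limit form, $\C^n$ is symplectomorphic to $B(a_3)$. By (F3), the closure of
$B(a)$ embeds in $(Y^\circ,\tau+\ddc\psi_\delta)$ for small $\delta$.

The function $\psi_\delta$ is bounded, whereas $\Psi=\varepsilon\sqrt{1+|\xi|^2}$ is
proper and plurisubharmonic on $Y^\circ$. By (F4), $B(a)$ embeds in
$(Y^\circ,\tau+\ddc\Psi)$. For small $\varepsilon$, (F2) applied to $\Psi_0+\Psi$
embeds this manifold in
\[
\big((\R^{2m}\times\T^r\times\inte\Delta)/\Lambda,\
\sigma+\dd x\wedge\dd\theta\big),\qquad
\lambda\cdot(y,\theta,x)=(y+\lambda,\theta+\ell\lambda,x).
\]
Define $\ell^\dagger\colon\R^r\to\R^{2m}$ by
$\sigma(\ell^\dagger x,y)=x\cdot\ell y$. The map
\[
(y,\theta,x)\longmapsto
\big(y+\ell^\dagger x,\ \theta-\ell y-\tfrac12\ell\ell^\dagger x,\ x\big)
\]
preserves $\sigma+\dd x\wedge\dd\theta$ and turns the action of $\Lambda$ into
translation in the first factor. So the quotient is symplectomorphic to
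$A\times\T^r\times\inte\Delta\subset A\times X_\Delta$. This completes Case 1.

\subsubsection*{Case 2: $m=1$}

Here the bundle $Y$ above would be projective, and Lemma \ref{subvar} would fail.
We construct the embedding directly, starting from an inequality for averages. Call
a function on a corner \emph{monotone} if it is non-decreasing in each variable.

\begin{lemma}\label{mean}
Let $\Delta$ be a corner containing $tS$, where $t>0$. Every continuous monotone
function $f$ on $\Delta$ satisfies
\[
\frac1{|tS|}\int_{tS}f\ \leq\ \frac1{|\Delta|}\int_\Delta f.
\]
\end{lemma}

\begin{proof}
By scaling we may assume that the simplex is $S$. Put $e_0=0$ and
\[
\mathcal Tf(x)=\sum_{j=0}^r\int_0^1(1-t)^rf\big(te_j+(1-t)x\big)\,\dd t.
\]
This operator is borrowed from Sethuraman's construction of Dirichlet distributions
\cite{Set}. It is positive, fixes constants and preserves monotonicity. It
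multiplies Lipschitz constants by at most $\frac{r+1}{r+2}$. By uniform
approximation, the oscillation of $\mathcal T^kf$ therefore tends to zero for every
continuous $f$. A change of variables gives
\[
\int_\Delta\mathcal Tf=\int_\Delta f\sum_{j=0}^r\tau_j,\qquad
\tau_j(x)=\max\{t\in[0,1]\mid x\in te_j+(1-t)\Delta\}.
\]
For $\Delta=S$ the $\tau_j$ are the barycentric coordinates, so $\mathcal T$
preserves averages over $S$. It now suffices to show that
$\int_\Delta\mathcal Tf\leq\int_\Delta f$ for monotone $f$, since we can then
iterate and let $k\to\infty$.

Let $\rho$ be the gauge function of $\Delta$. Then $\tau_0=1-\rho$, and
$\rho=\sum_jx_j\partial_j\rho$ almost everywhere. Hence
\begin{equation}\label{defect}
\int_\Delta(f-\mathcal Tf)=\sum_{j=1}^r\int_\Delta f\,(x_j\partial_j\rho-\tau_j).
\end{equation}
Fix $j\geq1$ and a maximal chord $\{x'+ve_j\mid0\leq v\leq l\}$ of $\Delta$, where
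$x'_j=0$. The function $\phi(v)=\rho(x'+ve_j)$ is non-decreasing, and $\phi(l)=1$.
It is $1$-Lipschitz because $e_j\in\Delta$. We have $t\leq\tau_j(x'+ve_j)$ exactly
when $t\leq v$ and $\phi(v-t)\leq1-t$. Computing the area under the graph of
$\tau_j$ in the variables $(v-t,t)$, we get for $0\leq y\leq l$
\begin{align*}
\int_0^y\tau_j(x'+ve_j)\,\dd v&=\int_0^y\min\{y-v,\,1-\phi(v)\}\,\dd v\\
&\geq\int_0^y\big(\phi(y)-\phi(v)\big)\,\dd v=\int_0^yv\phi'(v)\,\dd v,
\end{align*}
with equality for $y=l$. So along the chord, $x_j\partial_j\rho-\tau_j$ has a
non-positive primitive that vanishes at both ends. As $f$ is non-decreasing along
the chord, integration by parts shows that every term of \eqref{defect} is
non-negative.
\end{proof}

Next, let $f$ be continuous and convex on $\Delta$. Write $x=(x_1,x')$, and let
$[0,l(x')]$ be the chord of $\Delta$ over $x'$. The function $l$ is concave and
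continuous. The increasing rearrangement of $f$ in the first variable is
\[
R_1f(x_1,x')=\min_{0\leq v\leq l(x')-x_1}\max\{f(v,x'),f(v+x_1,x')\}.
\]
This formula shows the following properties.
\begin{itemize}
\item $R_1f$ is continuous and convex, and has the same distribution as $f$ on each
chord.
\item $R_1f$ is non-decreasing in $x_1$, and also in any other variable in which
$f$ is non-decreasing.
\item $R_1$ is positively homogeneous. It increases neither uniform distances nor
Lipschitz constants in $x_1$.
\end{itemize}
Define $R_2,\dots,R_r$ in the same way, and put $R=R_r\circ\dots\circ R_1$. Then
$Rf$ is convex, monotone and equidistributed with $f$. Below, functions on $\Delta$
are regarded as functions on $X_\Delta$ through $\mu$.

\begin{lemma}\label{rearr}
For every continuous convex $f$ on $\Delta$ and every $\varepsilon>0$, there is a
Hamiltonian isotopy of $\C^r$ that preserves $X_\Delta$ and whose time-one map
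$\Phi$ satisfies $f\circ\Phi\leq Rf+\varepsilon$ on $X_\Delta$.
\end{lemma}

\begin{proof}
By composing $r$ such maps, it suffices to treat $R_1$ in place of $R$. By uniform
approximation, we may assume that $f$ is smooth and convex on $\R^r$. Let
$\delta=1/k$ for a large integer $k$. The constants in $O(\delta)$ will depend only
on $f$ and $\Delta$. Choose a smooth function $\lambda$ on $\R^{r-1}$ with
$l-\delta<\lambda<l$ on the domain of $l$. Let $\mathcal U$ be a convex open
neighbourhood of the compact convex set $\{l\geq2\delta\}$ on which $\lambda>0$.

For $x'\in\mathcal U$ and $\kappa>0$, the function
\[
(t,\theta)\longmapsto f(\lambda(x')t,x')
-\kappa\log\big(t(1-t)\theta(1-\theta)\big)
\]
is proper on $(0,1)^2$ and has positive definite Hessian. Let $D_i(x')$ be its
sublevel set of area $i\delta$, for $1\leq i<k$. These sets are nested smooth discs
that depend smoothly on $x'$. Fix $\kappa$ so small that the logarithmic term,
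which is positive, exceeds $\delta$ only on a set of area less than $\delta$.

Suppose that $l(x')\geq2\delta$, and let
$\gamma=R_1f(\min\{l,\lambda(i+1)\delta+\delta\},x')$. The set of $t\in(0,1)$ with
$f(\lambda t,x')\leq\gamma$ has length at least $(i+1)\delta$. So the sublevel set
at height $\gamma+\delta$ has area at least $i\delta$, and it contains $D_i(x')$.
Hence
\begin{equation}\label{discs}
f(\lambda t,x')\leq R_1f(\lambda i\delta,x')+O(\delta)
\qquad\text{for }(t,\theta)\in D_i(x').
\end{equation}

Regard $(t,\theta)$ as action-angle coordinates on $D(1)$. There is a smooth family
of compactly supported, time-dependent Hamiltonians $H_{x'}$ on $D(1)$ whose
time-one maps send the round disc of area $i\delta$ onto $D_i(x')$ for all $i$. For
one value of $x'$ this is a standard consequence of Moser's theorem. As $x'$ moves
along the segments issuing from that value, the disjoint circles $\partial D_i(x')$
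enclose constant areas. Their motion therefore extends to a Hamiltonian isotopy,
smoothly in the endpoint of the segment.

Let $\chi$ be a cut-off function with compact support in $\mathcal U$ that equals
$1$ on $\{l\geq2\delta\}$. Consider on $\C\times\C^{r-1}$ the Hamiltonian
\[
\chi(x')\,\lambda(x')\,H_{x'}\big(z_1/\sqrt{\lambda(x')}\big),\qquad x'=\mu(z').
\]
Its flow preserves $x'$. It also preserves $X_\Delta$, because $\lambda<l$. Let
$\Phi$ be the time-one map. If $l(x')<2\delta$, then $f$ varies by $O(\delta)$ on
the chord. If $l(x')\geq2\delta$ and $\pi|z_1|^2\leq\lambda(1-\delta)$, apply
\eqref{discs} with the least $i\geq1$ for which $\pi|z_1|^2\leq\lambda i\delta$. In
the remaining case $\pi|z_1|^2=l-O(\delta)$, and $R_1f(l,x')$ is the maximum of $f$
on the chord. In all three cases, $f\circ\Phi\leq R_1f+O(\delta)$.
\end{proof}

We can now construct the embedding. Let $a_0$ be the area of $A$, and put
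$h(x)=\max\{a-\sum_jx_j,0\}$. By hypothesis, the average of $h$ over $\Delta$
satisfies
\[
\bar h=\frac{a^{r+1}}{(r+1)!\,|\Delta|}<a_0.
\]
For $0<\delta<1$, the contraction principle gives a continuous convex function
$f\colon\Delta\to[0,a]$ with
\begin{equation}\label{fixed}
f=R\big((1-\delta)f+\delta h\big).
\end{equation}
We claim that $\max f\to\bar h$ as $\delta\to0$.

The function $f$ is monotone and equidistributed with $f+\delta(h-f)$. Comparing
first moments shows that $f$ has average $\bar h$. Comparing second moments gives
\[
2\int_\Delta f(f-h)=\delta\int_\Delta(h-f)^2\leq\delta a^2|\Delta|.
\]
Since $h=\int_0^a\mathbf 1_{tS}\,\dd t$, Lemma \ref{mean} yields
$\int_\Delta fh\leq\bar h^2|\Delta|$. Therefore
\begin{equation}\label{var}
\int_\Delta(f-\bar h)^2\leq\tfrac12\delta a^2|\Delta|.
\end{equation}
Let $x$ be a maximum point of $(1-\delta)f+\delta h$. The value there is $\max f$.
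Hence $h(x)\geq\max f>0$, so that $x\in aS$, and $f(x)\geq\max f-\delta a$. By
monotonicity, $f\geq\max f-\delta a$ on the simplex $x+(a'-a)S\subset\Delta$. The
volume of this simplex does not depend on $\delta$, so \eqref{var} proves the
claim.

Fix $\delta$ and $\varepsilon>0$ with $\max f+4\varepsilon<a_0$. By \eqref{fixed},
the function $\phi=f/\delta$ satisfies $\phi=R(\phi+h-f)$, and
$\phi+h-f=(1-\delta)\phi+h$ is convex. Lemma \ref{rearr} gives a map $\Phi$ with
$(\phi+h-f)\circ\Phi\leq\phi+\varepsilon$. Replace $\phi$ by a smooth function on
$\R^r$ that is $\varepsilon$-close to it on $\Delta$. Then
\begin{equation}\label{stack}
(\phi+h+\varepsilon)\circ\Phi<\phi+a_0\qquad\text{on }X_\Delta.
\end{equation}

Write the points of $B(a)$ as $(z,w)\in\C^r\times\C$, so that $z\in\inte X_\Delta$
and $\pi|w|^2<h(z)$. First apply (F1) to $w$. Then apply the time-one map of the
Hamiltonian $\pm\theta\phi(z)$ on $\C^r\times(0,1)\times\R$. With the appropriate
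sign, this map preserves $\theta$ and $\mu(z)$, and adds $\phi(z)$ to $t$. We have
thus embedded $B(a)$ in
\[
\mathcal R=\{(z,\theta,t)\mid\phi(z)<t<\phi(z)+h(z)+\varepsilon\}
\subset\inte X_\Delta\times\T\times\R.
\]
By \eqref{stack}, the symplectomorphism $\Theta(z,\theta,t)=(\Phi(z),\theta,t+a_0)$
sends $\{t>\phi\}$ into its subset $\{t>\phi+h+\varepsilon\}$. So
$\Theta^k(\mathcal R)\cap\mathcal R=\emptyset$ for all $k\geq1$, and $\mathcal R$
injects into the quotient by $\Theta$.

It remains to identify this quotient. Choose a Hamiltonian $H_t$, periodic in $t$
with period $a_0$, whose flow $\Phi_t$ preserves $X_\Delta$ and satisfies
$\Phi_{a_0}=\Phi^{-1}$. With the appropriate sign, the suspension
\[
(z,\theta,t)\longmapsto\big(\Phi_t(z),\ \theta\pm H_t(\Phi_t(z)),\ t\big)
\]
is a symplectomorphism of $\inte X_\Delta\times\T\times\R$. As
$\Phi_{t+a_0}\circ\Phi=\Phi_t$, it conjugates $\Theta$ to the translation
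$t\mapsto t+a_0$. The quotient is therefore
$\inte X_\Delta\times\T\times(\R/a_0\Z)\cong\inte X_\Delta\times A$. This completes
the proof of Proposition \ref{product}, and hence of Theorem \ref{main}.\qed

\end{document}
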